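# Only Structured Mappings Preserve Conferencing Common Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three terminals whose sources are pairwise independent, while each source is a function of the other two. Such a conferencing relation is an arbitrary Latin square. We determine all mappings of source blocks that approximately preserve it. If the three mapped variables miss a conferencing relation by $\delta$ bits, then each is within $K\delta$ bits of one common homomorphism, which quotients every letter and then hashes an abelian layer linearly. The constant $K$ does not depend on the blocklength. For abelian groups this is a form of Marton's conjecture, proved by Gowers, Green, Manners and Tao. We extend it to every Latin square, and hence to every finite group. Three converses follow, each valid for all codes. First, the additive common part is exactly the portion of conferencing common information that survives privacy amplification. Second, a non-additive source cannot be sent at capacity over any noisy multiple-access channel that requires its inputs to be aligned. Third, all optimal codes for the three-user Körner–Marton problem are essentially homomorphisms, and we characterize when the Körner–Marton rates are achievable.

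## I. Introduction

The theory of common information rests on a rigidity statement. If two terminals compute nearly the same variable from long source blocks, that variable is essentially a function of the letterwise common part [1], [2]. Conversely, every function of the common part is again common. This is why the scheme of Cover, El Gamal and Salehi [3] for the multiple-access channel (MAC) may pass the common part through an arbitrary codebook.

Three sources can share more. Heidari and Pradhan [4] introduced the *conferencing common part*, a triple of functions of the sources in which each member is determined by the other two. An arbitrary codebook destroys such a relation. When the relation is $S_1+S_2+S_3=0$ over a finite field, a common linear map preserves it. On this basis, [4] obtained new schemes for the three-user MAC with correlated sources and with feedback. The same mechanism drives the Körner–Marton scheme [5] and its descendants [6]–[8].

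This leaves two basic questions.

1. Is additivity essential, or can other conferencing relations be coded equally well?
2. Must a good mapping be algebraic, or do algebraic mappings only outperform the usual random ensembles?

Answering them requires a description of *all* mappings that preserve a conferencing relation. The description must also tolerate the $o(n)$ bits of slack left by Fano's inequality.

In this work we give that description for every pairwise independent conferencing triple. Theorem 1 states that an approximately relation-preserving mapping is close to a homomorphism of an explicit form, with an error linear in the slack. Such a homomorphism can mix different letters only inside an abelian group. Everything else must be revealed or discarded letter by letter.

We then derive three consequences. Theorem 2 gives an operational meaning to the additive common part of [4]. Theorem 3 shows that additivity is necessary for a class of MACs containing the basic example of [4], and it also covers biased sources. Theorem 4 identifies all optimal codes for the three-user Körner–Marton problem over any Latin square. We do not determine the transmissibility conditions or the feedback capacity of a general MAC.

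**Prior works on inverse theorems and group codes:** The closest result is the proof of Marton's conjecture for abelian groups of bounded exponent [9], [10]. It essentially contains the abelian case of Theorem 1, and we use it in our last step. The reduction from an arbitrary Latin square is our contribution. The non-abelian inverse theorems of [11], [12] have losses that are not polynomial in the doubling constant, so they do not apply with $o(n)$ slack. Approximate associativity in Latin squares is studied in [13]. Abelian embeddings are shown to govern three-wise correlations of constant size in [14].

For exact group codes, commutators are known to limit non-abelian alphabets [15], [16], and the capacity of abelian group codes is evaluated in [17]. The case $\delta=0$ of Theorem 1 belongs to classical commutator theory [18]. Our proof borrows the conditionally independent copies of the entropic Balog–Szemerédi–Gowers lemma [19], Shearer's inequality [20], and a chain-rule argument in the style of [21], [22].

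**Notations:** Alphabets are finite and logarithms are binary. The binary entropy function is $h_b$. For jointly distributed $A$ and $B$, we write
$$d(A,B)=H(A|B)+H(B|A).$$
This is a pseudometric. For a partition $\theta$, the class of $x$ is denoted by $x/\theta$.

Section II formulates the problem, and Section III presents the inverse theorem. Sections IV and V treat the MAC and the Körner–Marton problem. Section VI concludes, and the proofs are in the appendices.

## II. Conferencing Common Information: Preliminaries

### A. Problem Formulation

**Definition 1.** A memoryless source $(S_1,S_2,S_3)$ is *Latin* if its components are pairwise independent and each is a function of the other two.

For such a source, $S_3=S_1*S_2$ for an operation $*$ whose table is a Latin square, of order $q\ge2$ say. Independence gives $P_{S_2}(b)=P_{S_3}(a*b)$ for all $a,b$, and similarly for $S_1$. Hence all marginals are uniform. By relabeling the three alphabets separately, we may assume that they equal one set $\mathcal Q$ and that $*$ has an identity element $e$. Then $(\mathcal Q,*)$ is called a *loop*. Every finite group is a loop, but a loop need not be associative.

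**Definition 2.** Let $T_i=f_i(S_i^n)$, $i=1,2,3$, for arbitrary mappings $f_i$. Their *defect* is
$$\delta=H(T_1|T_2,T_3)+H(T_2|T_1,T_3)+H(T_3|T_1,T_2).$$

No structure is assumed on the mappings, on their ranges, or on the relation among the $T_i$.

### B. Loops and Their Quotients

Let $\lambda_a(x)=a*x$ and $\rho_a(x)=x*a$. Let $\Gamma$ be the permutation group generated by these translations, and let $\Gamma_e$ be the stabilizer of $e$. A *congruence* is a partition of $\mathcal Q$ whose classes are permuted by $\Gamma$. For congruences $\alpha$ and $\beta$, the finest common coarsening is $\alpha\vee\beta$ and the common refinement is $\alpha\wedge\beta$.

**Fact 1** ([23]). The following hold in a finite loop.

1. The classes of a congruence $\theta$ have equal size, and $\mathcal Q/\theta$ is a loop. Its groups $\Gamma$ and $\Gamma_e$ are the images of those of $\mathcal Q$.
2. Within a class of $\alpha\vee\beta$, every $\alpha$-class meets every $\beta$-class. Hence, for uniform $X$, the variables $X/\alpha$ and $X/\beta$ are independent given $X/(\alpha\vee\beta)$.
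3. The points fixed by $\Gamma_e$ form an abelian group $Z(\mathcal Q)$, the *center*. It acts freely on $\mathcal Q$ by multiplication, and this action commutes with $\Gamma$. Moreover, $Z(\mathcal Q)=\mathcal Q$ if and only if $\mathcal Q$ is an abelian group.

Let $\mathcal Q^{ab}$ be the largest quotient of $\mathcal Q$ that is an abelian group, and let $\bar s$ be the image of $s$ in it. Suppose that $t_1(S_1)+t_2(S_2)+t_3(S_3)=0$ in some abelian group. After subtracting constants, $t_1=t_2=-t_3$ is a homomorphism, so it factors through $\mathcal Q^{ab}$. Thus $(\bar S_1,\bar S_2,-\bar S_3)$ is the *additive common part* of [4], with all finite abelian groups allowed in place of fields.

### C. The Abelian Case

For independent variables $A,A'$ in a finite abelian group, the Ruzsa distance is
$$d_R[A;A']=H(A-A')-\tfrac12H(A)-\tfrac12H(A').$$
It depends only on the two laws, is symmetric, and satisfies the triangle inequality [19].

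**Fact 2** ([10, Theorem 1.3]). Let $\mathbb A$ be a finite abelian group whose exponent divides $q$. For all $\mathbb A$-valued $A,A'$, there is a subgroup $B\le\mathbb A$ such that
$$d_R[A;U_B]\le K_0q^3\,d_R[A;A'].$$
Here $U_B$ is uniform on $B$, and $K_0$ is an absolute constant.

## III. Conferencing Common Information: Structured Mappings

### A. Structured Mappings

**Definition 3.** Choose congruences $\theta_1,\dots,\theta_n$ of $\mathcal Q$, and put $\mathcal Q_j=\mathcal Q/\theta_j$. Choose a subgroup $B\le\prod_jZ(\mathcal Q_j)$. The associated *structured mapping* $\pi$ sends $\mathbf s\in\mathcal Q^n$ to the $B$-orbit of $(s_1/\theta_1,\dots,s_n/\theta_n)$. Its set of *exposed letters* is
$$\mathcal L(\pi)=\{j:\mathcal Q_j\text{ is not an abelian group}\}.$$

The fibers of $\pi$ are permuted by all translations of $\mathcal Q^n$. Hence $\pi$ is a homomorphism onto a loop, and $f_1=f_2=f_3=\pi$ has zero defect. Two further properties follow from the definition.

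- **(P1)** $\pi(\mathbf s)$ determines each $s_j/\theta_j$ up to the center of $\mathcal Q_j$. For $j\in\mathcal L(\pi)$ and a uniform letter, this reveals at least one bit about that letter.
- **(P2)** For $j\notin\mathcal L(\pi)$, the value $\pi(\mathbf s)$ depends on $s_j$ only through $\bar s_j$.

**Example 1.** If $\mathcal Q$ is an abelian group, the structured mappings are the syndromes of group codes. If $\mathcal Q$ is a non-abelian simple group, or a non-associative loop of prime order, they are just the projections onto subsets of the letters.

### B. New Inverse Theorem

**Theorem 1.** *For every Latin source there is a constant $K$ with the following property. For every $n$ and all mappings $f_1,f_2,f_3$ with defect $\delta$, there is a structured mapping $\pi$ such that*
$$d\big(f_i(S_i^n),\,\pi(S_i^n)\big)\le K\delta,\qquad i=1,2,3.$$

*Outline of the proof.* A small defect makes the partition induced by $f_3$ nearly invariant under all translations. Take two blocks from the same cell. Their difference can be applied at any other point while nearly preserving the cell, and so can any word of bounded length in this difference.

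Suitable words act independently on individual letters, so the mapping must nearly ignore these letterwise moves. This produces the congruences $\theta_j$. Modulo $\theta_j$ the difference is usually central, so the non-central part of each letter can be guessed from the mapping. A polarization argument upgrades these guesses to a bound on joint entropy. What remains lies in an abelian group, where Fact 2 applies. The complete proof is in Appendix A. ∎

### C. Operational Meaning of the Additive Common Part

An eavesdropper observes a set $\mathcal E$, which contains each time index independently with probability $p$, together with all three sources on $\mathcal E$. Call $R$ a *secret conferencing rate* if there are mappings with
$$\delta=o(n),\qquad H(T_1)\ge nR-o(n),\qquad I(T_1,T_2,T_3;\mathcal E,\underline S_{\mathcal E})=o(n).$$
For $p=0$, the largest such rate is $\log q$.

**Theorem 2.** *For a Latin source and any $0<p<1$, the supremum of the secret conferencing rates is $(1-p)\log|\mathcal Q^{ab}|$.*

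*Proof.* See Appendix B. ∎

Thus an arbitrarily weak eavesdropper eliminates all non-additive conferencing common information.

## IV. Transmission of Sources Over MAC: Necessity of Additive Structure

**Definition 4.** Let $(\mathcal X,\diamond)$ be any Latin square. Let $\mathsf W$ be a discrete memoryless channel with input alphabet $\mathcal X^2$, capacity $C_{\mathsf W}>0$, and capacity-achieving output law $P^*$. Assume that some output letter has positive probability under every input. The associated *gated MAC* has inputs $x_1,x_2,x_3\in\mathcal X$. Its output law is $\mathsf W(\cdot|x_1,x_2)$ if $x_3=x_1\diamond x_2$, and $P^*$ otherwise.

Example 2 of [4] is the case in which $\diamond$ is binary addition and $\mathsf W$ is a pair of binary symmetric channels.

Let $\kappa^*$ be the infimum of the number of channel uses per source letter for which the receiver can recover all three sources with vanishing error probability. Even fully cooperating encoders require $\kappa^*\ge H(\underline S)/C_{\mathsf W}$.

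**Theorem 3.** *Let the source have any distribution whose support is $\{(a,b,a*b):a,b\in\mathcal Q\}$.*

1. *If $\mathcal Q$ is not an abelian group, then $\kappa^*>H(\underline S)/C_{\mathsf W}$ for every gated MAC.*
2. *If $\mathcal Q$ is an abelian group and the source is uniform, then equality holds when $(\mathcal X,\diamond)=(\mathcal Q,*)$ and $\mathsf W$ is an erasure channel.*

*Proof.* See Appendix C. ∎

**Remark 1.** The first statement holds even when the channel has exactly the same Latin square as the source. Matching the structures of source and channel is therefore not enough. The shared structure must be abelian.

## V. Three-User Körner–Marton Problem: Necessity of Structured Codes

We now let the conferencing relation be noisy. Let $S_1,S_2$ be uniform on a loop $\mathcal Q$, let $N\sim P_N$, and let these three variables be independent. Put
$$S_3=(S_1*S_2)*N.$$
Encoder $i$ sends $T_i=f_i(S_i^n)$ at rate $R_i$. The decoder must recover $N^n$ with vanishing error probability.

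Any two of the sources are jointly independent of $N$, so $R_i\ge H(N)$ for each $i$. Over a finite field, the linear scheme of [5] attains all three bounds.

**Theorem 4.** *Let $Z=Z(\mathcal Q)$, and let $K$ be as in Theorem 1.*

1. *For any sequence of codes with vanishing error probability and $R_i\le H(N)+\Delta$ for all $i$, there are structured mappings $\pi$ with*
$$d\big(T_i,\pi(S_i^n)\big)\le 3Kn\Delta+o(n),\qquad i=1,2,3.$$
2. *Suppose that $P_N$ has full support. The rates $R_1=R_2=R_3=H(N)$ are achievable if and only if*
   - *(a) $N$ is uniform modulo $Z$, and*
   - *(b) group codes over $Z$ achieve the Shannon capacity of the channel $z\mapsto N*z$, $z\in Z$.*

*Proof.* See Appendix D. ∎

**Remark 2.** Condition (b) concerns a symmetric point-to-point channel over an abelian group, which is the setting of [17]. It holds automatically when $Z$ is a vector space over a prime field, since random linear codes then achieve capacity. If $N=e$ with probability in $(1/q,1)$ and $N$ is otherwise uniform, then (a) holds only for abelian groups.

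## VI. Conclusion

For pairwise independent sources, conferencing common information has a rigidity theorem of its own. The mappings that preserve it are essentially homomorphisms, and these mix letters only inside abelian groups. This shows that the additive relations and linear maps used in [4], [5] are forced.

Two cases remain open. One is a full description for biased sources, which Theorem 3 handles only after conditioning. The other is the two-encoder problem over a non-abelian group, where non-normal subgroups can occur.

## Appendix A: Proof of Theorem 1

Throughout, $X$ is uniform on $\mathcal Q^n$, and constants depend only on $\mathcal Q$. The group $\Gamma^n$ acts letterwise and contains the translations $\lambda_{\mathbf x},\rho_{\mathbf y}$ of $\mathcal Q^n$. Write $d(f,g)=d(f(X),g(X))$, and write $f\gamma$ for composition. Then $d(f\gamma,g\gamma)=d(f,g)$. Put $f=f_3$.

### A. Approximate Invariance

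**Lemma 1.** *There is a constant $K_1$ such that, with $\delta_1=K_1\delta$,*
$$d(f,f\gamma)\le\delta_1\quad\text{for all }\gamma\in\Gamma^n. \tag{1}$$
*Moreover, $d(f_i,f)\le\delta+\delta_1$ for $i=1,2$.*

*Proof.* Since $S_2^n$ determines $T_2$, for uniform $\mathbf y$ we have
$$\mathbb E\,d(f_1,f\rho_{\mathbf y})=H(T_1|T_3,S_2^n)+H(T_3|T_1,S_2^n)\le\delta .$$
Likewise $\mathbb E\,d(f_2,f\lambda_{\mathbf x})\le\delta$. The second claim therefore follows from (1).

The function $\ell(\gamma)=d(f,f\gamma)$ satisfies $\ell(\gamma\gamma')\le\ell(\gamma)+\ell(\gamma')$. Also,
$$\ell(\rho_{\mathbf y}\rho_{\mathbf y'}^{-1})=d(f\rho_{\mathbf y'},f\rho_{\mathbf y})$$
has mean at most $2\delta$, and the same holds for left translations. Let $\nu$ be the law of $\rho_b\rho_{b'}^{-1}\lambda_a\lambda_{a'}^{-1}$ for independent uniform letters. Then $\mathbb E\,\ell(\gamma)\le4\delta$ when the letters of $\gamma$ are i.i.d. with law $\nu$.

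The support of $\nu$ contains the identity and generates $\Gamma$. So for some $m$, the convolution power $\mu=\nu^{*m}$ is pointwise within $u/4$ of $u=1/|\Gamma|$. The same is then true of $\mu*\mu$. Hence
$$P(g,g')=\mu(g)\mu(g')+u\big(u-(\mu*\mu)(gg')\big)$$
is nonnegative. It is a joint law with both marginals equal to $\mu$, and under it $gg'$ is exactly uniform.

Using this law independently in each letter gives $\mathbb E\,\ell(\gamma)\le8m\delta$ for uniform $\gamma\in\Gamma^n$. Every fixed element is a product of two uniform ones, so $K_1=16m$ suffices. ∎

### B. Differences Within a Cell

For $U\in\Gamma^n$, write $f(U)=f(U\mathbf e)$, where $\mathbf e=(e,\dots,e)$. For a random $D\in\Gamma^n$, define
$$\|D\|=H\big(f(WD)\,\big|\,f(W)\big),$$
where $W$ is uniform on $\Gamma^n$ and independent of $D$. Since $WD$ is again uniform and independent of $D$, we have
$$\|D^{-1}\|=\|D\|,\qquad \|DD'\|\le\|D\|+\|D'\| \tag{2}$$
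for *every* joint law of $(D,D')$. Also, $\|D\|=0$ if $D$ takes values in $\Gamma_e^n$.

**Lemma 2.** *There is $\gamma_0\in\Gamma^n$ with the following property. Put $g=(f,f\gamma_0)$. Let $U$ be uniform on $\Gamma^n$, and let $U'$ be a conditionally independent copy of $U$ given $g(U)$. Then $\|U^{-1}U'\|\le5\delta_1$.*

*Proof.* Let $\gamma$ be uniform and independent of $U$, and put $V=\gamma U$. Then $U$ and $V$ are independent. Let $U'$ be a conditionally independent copy of $U$ given $(\gamma,f(U),f(V))$. Put $V'=\gamma U'$ and
$$D=U^{-1}U'=V^{-1}V'.$$
Write $\Lambda=\log|\Gamma^n|$ and $F=H(f(U))$. By (1),
$$H(D|U,V)=H\big(U\,|\,\gamma,f(U),f(\gamma U)\big)\ge\Lambda-F-\delta_1 .$$
On the other hand, $H(D|U)\le H(U'|f(U'))=\Lambda-F$. As $U$ and $V$ are independent,
$$I(D;V)\le I(D;V|U)\le\delta_1 .$$

Let $W$ be uniform and independent of all these variables. Then $\eta=WV^{-1}$ is independent of $V'$, and $WD=\eta V'$. The pair $(W,V)$ determines both $\eta$ and $f(V')=f(V)$. So (1) gives $H(f(WD)|W,V)\le\delta_1$. Therefore
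$$H(f(WD)|W)\le\delta_1+I(D;V)\le2\delta_1 .$$
Since $D^{-1}$ has the same law as $D$, also $H(f(W)|WD)\le2\delta_1$. Furthermore,
$$I(W;WD)=\Lambda-H(D)\le F+\delta_1 .$$

Apply the inequality $H(A)\le H(A|W)+H(A|W')+I(W;W')$ with $W'=WD$ and $A=(f(W),f(W'))$. It yields $H(A)\le F+5\delta_1$, that is, $\|D\|\le5\delta_1$. Conditioning on $\gamma$ does not increase $H(f(WD)|f(W))$, so some value $\gamma_0$ works. ∎

From now on, $g$, $U$, $U'$ and $D=U^{-1}U'$ are as in the statement of Lemma 2. By (1),
$$H(g(X)|f(X))\le\delta_1,\qquad H(g(\gamma X)|g(X))\le2\delta_1\quad\text{for all }\gamma\in\Gamma^n. \tag{3}$$

### C. The Letterwise Quotients

For $\theta=(\theta_1,\dots,\theta_n)$, let $\zeta_j$ be the congruence of $\mathcal Q$ whose classes correspond to the orbits of $Z(\mathcal Q/\theta_j)$. Put $\epsilon_0=(2q)^{-8}$.

**Lemma 3.** *There are a constant $K_2$ and congruences $\theta_1,\dots,\theta_n$ such that:*

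1. *$H(f(X)\,|\,X/\theta)\le K_2\delta_1$;*
2. *each $X_j/\zeta_j$ can be guessed from $g(X)$ with error probability at most $\epsilon_0/8$.*

*Proof.* Write $a(\theta)=H(f(X)|X/\theta)$. It increases under coarsening. By Fact 1,
$$a(\theta)+a(\theta')-a(\theta\wedge\theta')-a(\theta\vee\theta')=I\big(X/\theta;X/\theta'\,\big|\,X/(\theta\vee\theta'),f(X)\big)\ge0. \tag{4}$$

Let $M_j$ be the subgroup generated by $\Gamma_e$ and $D_j^{-1}\Gamma_eD_j$. It contains $\Gamma_e$, so the sets $\gamma M_je$, $\gamma\in\Gamma$, form a congruence $\alpha_j$. This congruence is random, since it depends on $D_j$. For $k\in\Gamma_e$,
$$kD_je=D_j(D_j^{-1}kD_j)e\in D_jM_je .$$
Hence $D_je$ is central modulo $\alpha_j$, and modulo any coarser congruence.

Given $D$, let $D^*$ be uniform on $\prod_jM_j$. Each element of $M_j$ is a product of $r=|\Gamma|$ factors of the form $kD_j^{-1}k'D_j$, with $k,k'\in\Gamma_e$. So $D^*$ is a product of $r$ factors $\mathbf kD^{-1}\mathbf k'D$, with random $\mathbf k,\mathbf k'\in\Gamma_e^n$. By (2), $\|D^*\|\le10r\delta_1$.

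Given $(W,D)$, the point $WD^*\mathbf e$ is uniform on the $(\alpha_1,\dots,\alpha_n)$-class of $W\mathbf e$. Thus
$$\mathbb E\,a(\alpha_1,\dots,\alpha_n)=H\big(f(WD^*)\,|\,W,D\big)\le10r\delta_1. \tag{5}$$

It remains to replace the random congruences by fixed ones. Let $k_0$ be the number of congruences of $\mathcal Q$, and let $c=\epsilon_0/(8k_0)$. For a congruence $\beta$, put
$$J_\beta=\{j:\mathbb P(\alpha_j=\beta)\ge c\}.$$
Let $\beta^J$ equal $\beta$ on the letters in $J$, and equality on the others. By (4), $\phi(J)=a(\beta^J)$ is monotone and submodular, with $\phi(\emptyset)=0$. Consequently, for every $J$,
$$\phi(J)\ge\sum_{j\in J\cap J_\beta}\big[\phi(J_\beta\cap[1,j])-\phi(J_\beta\cap[1,j-1])\big].$$
Take $J=\{j:\alpha_j=\beta\}$ and average. With (5), this gives $c\,\phi(J_\beta)\le10r\delta_1$.

Now put $\theta=\bigvee_\beta\beta^{J_\beta}$. By (4), $a(\theta)\le10rk_0\delta_1/c$, which is the first claim.

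For each $j$, the congruence $\theta_j$ is coarser than $\alpha_j$ except with probability at most $k_0c=\epsilon_0/8$. When it is coarser, $D_je$ lies in the $\zeta_j$-class of $e$. Then $U'_je=U_jD_je$ lies in the $\zeta_j$-class of $U_je$. Since $U'$ is generated from $g(U)$ alone, it provides the required guess. ∎

### D. From Guesses to Entropy

Put $Y_j=X_j/\zeta_j$ and $Y=(Y_1,\dots,Y_n)$.

**Lemma 4.** $H(Y|f(X))\le5\delta_1$.

*Proof.* Let $\gamma$ be uniform on $\Gamma^n$ and independent of $X$. Then $\tilde X=\gamma X$ is an independent copy of $X$, and $\tilde Y_j=\gamma_jY_j$. Put
$$O_j=(g(X),Y^{j-1}),\qquad \tilde O_j=(g(\tilde X),\tilde Y^{j-1}).$$
By (3) and the chain rule,
$$H(Y|g(X))\le2\delta_1+\sum_jH(Y_j|O_j,\tilde O_j,\gamma_j). \tag{6}$$

Fix $j$. For a value $o$ of $O_j$, let $h(o)=H(Y_j|O_j=o)$, and let $p(o)$ be the error probability of the best guess of $Y_j$. Then $h(o)\ge h_b(p(o))$. Lemma 3 and Markov's inequality give
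$$\mathbb P\big(p(O_j)>\epsilon_0\big)\le\tfrac18 .$$

Fix values $o,\tilde o$, and abbreviate the corresponding quantities by $h,\tilde h,p,\tilde p$. Let
$$\Psi=H(Y_j\,|\,\gamma_j,\,O_j=o,\,\tilde O_j=\tilde o).$$
Given $\gamma_j$, the variables $Y_j$ and $\tilde Y_j$ determine each other. So $\Psi\le\min(h,\tilde h)$.

Given $\gamma_j$, we also have two guesses of $Y_j$, one from $o$ and one from $\tilde o$. They are both wrong with probability $p\tilde p$. If we are told that they are not both wrong, and they agree, then $Y_j$ is known. Using $h_b(x)\le2\sqrt x$, we get
$$\Psi\le h_b(p\tilde p)+(p+\tilde p)\log q\le(p+\tilde p)\log(2q).$$
If $p,\tilde p\le\epsilon_0$, then $h\ge8p\log(2q)$ and $\tilde h\ge8\tilde p\log(2q)$. Therefore, in all cases,
$$\Psi\le\tfrac18(h+\tilde h)+\tilde h\,\mathbb 1\{p>\epsilon_0\}+h\,\mathbb 1\{\tilde p>\epsilon_0\}.$$

Since $O_j$ and $\tilde O_j$ are i.i.d., averaging gives
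$$H(Y_j|O_j,\tilde O_j,\gamma_j)\le\tfrac12H(Y_j|O_j).$$
The sum in (6) is thus at most $\frac12H(Y|g(X))$. Hence $H(Y|g(X))\le4\delta_1$, and (3) completes the proof. ∎

### E. The Abelian Layer

Let $\mathbb A=\prod_jZ(\mathcal Q/\theta_j)$. Its exponent divides $q$. It acts freely on the values of $X/\theta$, and its orbits are indexed by $Y$. Choose a base point $b(y)$ in each orbit, and write
$$X/\theta=b(Y)+A,\qquad A\in\mathbb A.$$
Put $\Omega=(f(X),Y)$. Define $\tilde A$ and $\tilde\Omega$ in the same way from the independent copy $\tilde X=\gamma X$.

The action of $\mathbb A$ commutes with $\gamma$, so $\tilde A-A$ is a function of $(\gamma,Y)$. By (1),
$$H(A\,|\,\tilde A-A,\Omega,\tilde\Omega)\ge H(A\,|\,\gamma,\Omega,\tilde\Omega)\ge H(A|\Omega)-\delta_1 .$$
Since $H(A,\tilde A|\Omega,\tilde\Omega)=2H(A|\Omega)$, it follows that
$$H(\tilde A-A\,|\,\Omega,\tilde\Omega)\le H(A|\Omega)+\delta_1 .$$
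Let $A_\omega$ have the law of $A$ given $\Omega=\omega$. The last inequality says that $\mathbb E\,d_R[A_\Omega;A_{\tilde\Omega}]\le\delta_1$.

Choose $\omega_0$ with $\mathbb E\,d_R[A_\Omega;A_{\omega_0}]\le\delta_1$. The triangle inequality gives $d_R[A_{\omega_0};A_{\omega_0}]\le2\delta_1$. By Fact 2 and the triangle inequality again, there is a subgroup $B\le\mathbb A$ with
$$\mathbb E\,d_R[A_\Omega;U_B]\le K_3\delta_1,\qquad K_3=1+2K_0q^3 .$$
For any $\mathbb A$-valued $A'$,
$$d_R[A';U_B]=H(A'\bmod B)+\tfrac12\log|B|-\tfrac12H(A'),$$
and $H(A')\le H(A'\bmod B)+\log|B|$. Hence
$$H(A\bmod B\,|\,\Omega)\le2K_3\delta_1,\qquad \log|B|-H(A|\Omega)\le2K_3\delta_1. \tag{7}$$

Let $\pi$ be the structured mapping defined by $\theta$ and $B$. Then $\pi(X)$ is equivalent to $(Y,A\bmod B)$. By Lemma 4 and (7),
$$H(\pi(X)|f(X))\le(5+2K_3)\delta_1 .$$
Moreover,
$$H(\pi(X))=H(X/\theta)-\log|B|,\qquad H(f(X))\le H(X/\theta)+a(\theta)-H(A|\Omega).$$
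By Lemma 3 and (7),
$$H(f(X)|\pi(X))-H(\pi(X)|f(X))=H(f(X))-H(\pi(X))\le(K_2+2K_3)\delta_1 .$$
Thus $d(f,\pi)$ is at most a constant times $\delta$. Lemma 1 extends the bound to $f_1$ and $f_2$. ∎

## Appendix B: Proof of Theorem 2

We use a standard fact here and in Appendix C. Consider a matrix with i.i.d. entries uniform on $\mathbb Z_q$, whose two dimensions differ by an amount tending to infinity. With probability tending to one, it has full rank modulo every prime dividing $q$. It then has a one-sided inverse over $\mathbb Z_q$. So on powers of any abelian group of exponent dividing $q$, it is surjective if it is wide and injective if it is tall.

*Achievability.* Let $G$ be such a $k\times n$ matrix, with $k=\lfloor(1-p-\epsilon)n\rfloor$, and put $T_i=G\bar S_i^n$. The defect is zero. With probability tending to one, the columns outside $\mathcal E$ give a surjection onto $(\mathcal Q^{ab})^k$. In that case $(T_1,T_2)$ is uniform given the eavesdropper's observation.

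Hence, for some fixed $G$, the leakage is $o(n)$ and $H(T_1)\ge k\log|\mathcal Q^{ab}|-o(n)$. Now let $\epsilon\to0$.

*Converse.* Take $\pi$ from Theorem 1. Then
$$I\big(\pi(S_1^n);\mathcal E,S_{1,\mathcal E}\big)=o(n).$$
By (P1), this information is at least $p|\mathcal L(\pi)|$. So $|\mathcal L(\pi)|=o(n)$. By (P2),
$$H(T_1)\le H\big(\pi(S_1^n)\,|\,\mathcal E,S_{1,\mathcal E}\big)+o(n)\le(1-p)n\log|\mathcal Q^{ab}|+|\mathcal L(\pi)|\log q+o(n).\qquad∎$$

## Appendix C: Proof of Theorem 3

*Second statement.* Let $p$ be the erasure probability, so that $H(\underline S)/C_{\mathsf W}=1/(1-p)$. User $i$ sends $GS_i^n$, where $G$ is a common random matrix with $\lceil\kappa n\rceil$ rows. The gate condition always holds. If $\kappa(1-p)>1$, the unerased rows form an injective map with probability tending to one.

*First statement.* Consider codes with $m=\kappa n+o(n)$ channel uses and vanishing error probability. Let $\epsilon_t$ be the probability that the gate condition fails at time $t$, and let $\bar\epsilon$ be the average of the $\epsilon_t$. Bounding mutual information by divergence from $P^*$ gives $I(\underline X_t;Y_t)\le(1-\epsilon_t)C_{\mathsf W}$. By Fano's inequality,
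$$\bar\epsilon\le1-\frac{H(\underline S)}{\kappa C_{\mathsf W}}+o(1). \tag{8}$$

Write the source law as a mixture in which the uniform Latin source has weight $\beta>0$. Let $\Xi$ consist of the set $I$ of letters drawn from this component, together with the source values outside $I$. Given $\Xi$, the inputs at time $t$ are mappings of a Latin source indexed by $I$. Let $\delta_t$ be their defect, which depends on $\Xi$. Fano's inequality and concavity give
$$\bar\delta:=\frac1m\sum_t\mathbb E\,\delta_t\le3\big(h_b(\bar\epsilon)+\bar\epsilon\log|\mathcal X|\big). \tag{9}$$

Apply Theorem 1 for each $t$ and each value of $\Xi$, obtaining structured mappings $\pi_t$. By (P1),
$$|\mathcal L(\pi_t)|\le\log|\mathcal X|+K\delta_t .$$

Some output letter has probability at least $p>0$ under every input of the MAC. So the MAC is a degraded version of a channel that erases with probability $p$ and otherwise reveals all three inputs. Give the receiver $\Xi$ and the output of this better channel. Next, replace the unerased inputs by the corresponding values $\pi_t(S_{i,I})$, $i=1,2,3$. This raises the equivocation by at most $3Km\bar\delta$.

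Call $j\in I$ *uncovered* if it lies in no $\mathcal L(\pi_t)$ with $t$ unerased. By (P2), the receiver's data depend on an uncovered letter only through its image in $\mathcal Q^{ab}$. Since $\mathcal Q\ne\mathcal Q^{ab}$, each uncovered letter contributes at least one bit of equivocation.

If $j$ lies in $d_j$ of the sets $\mathcal L(\pi_t)$, it is uncovered with probability $p^{d_j}$. We have $\mathbb E|I|=\beta n$ and
$$\mathbb E\sum_{j\in I}d_j\le m\big(\log|\mathcal X|+K\bar\delta\big).$$
Jensen's inequality now yields
$$\frac1nH(\underline S^n|Y^m)\ge\beta\,p^{\,m(\log|\mathcal X|+K\bar\delta)/(\beta n)}-3K\frac mn\bar\delta .$$

The left side tends to zero as $n\to\infty$. By (8) and (9), the limit inferior of the right side is positive once $\kappa$ is close enough to $H(\underline S)/C_{\mathsf W}$. Such values of $\kappa$ are therefore not achievable. ∎

## Appendix D: Proof of Theorem 4

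*First statement.* For distinct $i,j,k$, the pair $(T_j,T_k)$ is independent of $N^n$. By Fano's inequality,
$$I(T_i;N^n|T_j,T_k)\ge nH(N)-o(n).$$
Hence $H(T_i|T_j,T_k,N^n)\le n\Delta+o(n)$.

So for some value $\mathbf v$ of $N^n$, the mappings $(f_1,f_2,f_3\rho_{\mathbf v})$ of the Latin source $(S_1,S_2,S_1*S_2)$ have defect at most $3n\Delta+o(n)$. Theorem 1 gives a structured mapping $\pi$ close to all three. Since $\pi\rho_{\mathbf v}^{-1}$ induces the same partition as $\pi$, the same bound holds for $f_3$.

*Second statement.* For a subgroup $B\le Z^n$, decoding a uniform codeword $\mathbf b\in B$ from $N^n*\mathbf b$ is equivalent to recovering $N^n$ from its $B$-orbit. Under (a), the channel in (b) has capacity $\log q-H(N)$.

Suppose that (a) and (b) hold. Each encoder sends the $B$-orbit of its source, where $B$ is a capacity-achieving group code. The rate $\log q-\frac1n\log|B|$ tends to $H(N)$. The orbit map is a homomorphism, so the decoder can compute the orbit of $N^n$, and hence $N^n$.

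Conversely, suppose that the rates are achievable. Apply the first statement with $\Delta\to0$. The triple $(\pi(S_i^n))_{i=1}^3$ is equivalent to $(\pi(S_1^n),\pi(S_2^n),\pi(N^n))$, and the sources $S_1^n,S_2^n$ are independent of $N^n$. Therefore
$$H(N^n|\pi(N^n))=o(n),\qquad \log|\mathrm{im}\,\pi|\le nH(N)+o(n). \tag{10}$$

Let $\mathcal J$ be the set of $j$ for which $\theta_j$ is not equality. The first quantity in (10) is at least $\sum_jH(N_j\,|\,N_j/\theta_j)$. As $P_N$ has full support, $|\mathcal J|=o(n)$.

By (10), the divergence of $\pi(N^n)$ from the uniform law is $o(n)$. By (P1) and data processing, it is at least $n-|\mathcal J|$ times the divergence of $N$ modulo $Z$ from the uniform law. This proves (a).

Let $B$ be the subgroup defining $\pi$. Let $B'$ consist of its elements that vanish on $\mathcal J$, viewed as a subgroup of $Z^n$. By (10),
$$\log|B'|\ge n(\log q-H(N))-o(n).$$
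The $B'$-orbit of $N^n$ determines $\pi(N^n)$. So the entropy $\chi$ of $N^n$ given this orbit is $o(n)$.

Put $k=\lceil\sqrt{n(\chi+1)}\rceil$. Let $B''$ be the intersection of $B'$ with the kernel of a uniformly random $k\times n$ matrix over $\mathbb Z_q$. Then $|B''|\ge|B'|q^{-k}$, and each nonzero element of $B'$ lies in $B''$ with probability at most $2^{-k}$.

Given the $B'$-orbit, list the sequences of posterior probability at least $2^{-k/2}$. The list has at most $2^{k/2}$ members. By Markov's inequality, it misses $N^n$ with probability at most $2\chi/k$. Hence, for some choice of the matrix, $N^n$ is recovered from its $B''$-orbit with error probability at most
$$2\chi/k+2^{-k/2}\longrightarrow0 .$$
Since $k=o(n)$, the codes $B''$ achieve capacity. This proves (b). ∎

## References

[1] P. Gács and J. Körner, "Common information is far less than mutual information," *Probl. Control Inf. Theory*, vol. 2, 1973.

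[2] H. S. Witsenhausen, "On sequences of pairs of dependent random variables," *SIAM J. Appl. Math.*, vol. 28, 1975.

[3] T. M. Cover, A. El Gamal, and M. Salehi, "Multiple access channels with arbitrarily correlated sources," *IEEE Trans. Inf. Theory*, vol. 26, 1980.

[4] M. Heidari and S. S. Pradhan, "Structured mappings and conferencing common information for multiple-access channels," arXiv:1905.04760, 2019.

[5] J. Körner and K. Marton, "How to encode the modulo-two sum of binary sources," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[6] D. Krithivasan and S. S. Pradhan, "Distributed source coding using abelian group codes: A new achievable rate-distortion region," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[7] T. Philosof, R. Zamir, U. Erez, and A. Khisti, "Lattice strategies for the dirty multiple access channel," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[8] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

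[9] W. T. Gowers, B. Green, F. Manners, and T. Tao, "On a conjecture of Marton," *Ann. of Math.*, vol. 201, 2025.

[10] W. T. Gowers, B. Green, F. Manners, and T. Tao, "Marton's conjecture in abelian groups with bounded torsion," arXiv:2404.02244, 2024.

[11] E. Breuillard, B. Green, and T. Tao, "The structure of approximate groups," *Publ. Math. IHÉS*, vol. 116, 2012.

[12] M. Tointon, "Polylogarithmic bounds in the nilpotent Freiman theorem," *Math. Proc. Cambridge Philos. Soc.*, vol. 170, 2021.

[13] W. T. Gowers and J. Long, "Partial associativity and rough approximate groups," *Geom. Funct. Anal.*, vol. 30, 2020.

[14] A. Bhangale, S. Khot, and D. Minzer, "On approximability of satisfiable $k$-CSPs: IV," in *Proc. ACM STOC*, 2024.

[15] G. D. Forney, Jr., "On the Hamming distance properties of group codes," *IEEE Trans. Inf. Theory*, vol. 38, 1992.

[16] J. C. Interlando, R. Palazzo, and M. Elia, "Group block codes over nonabelian groups are asymptotically bad," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

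[17] G. Como and F. Fagnani, "The capacity of finite abelian group codes over symmetric memoryless channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[18] R. Freese and R. McKenzie, *Commutator Theory for Congruence Modular Varieties*. Cambridge Univ. Press, 1987.

[19] T. Tao, "Sumset and inverse sumset theory for Shannon entropy," *Combin. Probab. Comput.*, vol. 19, 2010.

[20] F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, "Some intersection theorems for ordered sets and graphs," *J. Combin. Theory Ser. A*, vol. 43, 1986.

[21] E. Arıkan, "Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[22] J. Gilmer, "A constant lower bound for the union-closed sets conjecture," arXiv:2211.09055, 2022.

[23] R. H. Bruck, *A Survey of Binary Systems*. Springer, 1958.
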